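# A SHORT PROOF OF THE SPECTRAL GAP BOUND FOR THE ZERO RANGE PROCESS WITH CONSTANT RATE

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of Morris's theorem that the constant-rate zero range process on $\mathbf Z^d/L\mathbf Z^d$ at density $\rho$ has relaxation time of order $(\rho+1)^2L^2$. The proof uses no coupling and yields the explicit upper bound $4d(\rho+1)^2L^2$.

## 1. Introduction.

1.1. *Basic definitions.* Fix a connected regular graph $G=(V,E)$ with $n\ge2$ vertices, and let $P$ be the transition matrix of simple random walk on $G$. Write $\mathcal C_m$ for the set of *configurations* of $m$ particles, that is, of functions $\eta:V\to\{0,1,2,\dots\}$ with sum $m$. The configuration consisting of one particle at $v$ is denoted by $\chi_v$.

In the *zero range process* (ZRP) on $G$, every occupied vertex $u$ sends a particle to $w$ at rate $P(u,w)$. Thus each occupied vertex acts at rate 1; any other constant rate merely rescales time. The generator is $-H_P$, where

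$$H_Pf(\eta)=\sum_{u:\,\eta(u)>0}\ \sum_{w}P(u,w)\,\bigl[f(\eta)-f(\eta-\chi_u+\chi_w)\bigr].\tag{1}$$

This formula defines $H_P$ on every $\mathcal C_m$. All inner products and norms are taken with respect to counting measure: $\langle f,g\rangle=\sum_\eta f(\eta)g(\eta)$ and $\|f\|^2=\langle f,f\rangle$.

We consider the process with $r\ge1$ particles and call $\rho=r/n$ the *density*. Because $P$ is symmetric and irreducible, $H_P$ is symmetric and its kernel consists of the constants. The *spectral gap* is the least positive eigenvalue of $H_P$ on $\mathcal C_r$, and the *relaxation time* is its reciprocal:

$$\tau_{\rm relax}=\max\Bigl\{\frac{\|f\|^2}{\langle f,H_Pf\rangle}\ :\ f\ne0,\ \sum_{\eta\in\mathcal C_r}f(\eta)=0\Bigr\}.\tag{2}$$

Likewise, $\tau_{\rm RW}$ denotes the reciprocal of the least positive eigenvalue of $I-P$.

1.2. *Background and summary of results.* Landim, Sethuraman and Varadhan [8] obtained a relaxation time of $O(L^2)$, uniformly in the density, for a class of zero range processes whose rates grow linearly with the occupancy. For a constant rate, the answer depends on the density. Morris [9] determined it, proving the bounds $O((\rho+1)^2)$ on the complete graph and $O((\rho+1)^2L^2)$ on the torus. His proof builds a multistage coupling and analyzes it by means of random walk estimates, martingale concentration and a time reversal.

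Hermon and Salez [5] later simplified and sharpened the passage from the complete graph to other graphs, taking the complete graph bound from [9]. More recent accounts [10, 11] also refer to [9] for the constant-rate case, and we know of no other proof of that bound. Here we give a short one, and so obtain the following form of the results of [9] and [5].

THEOREM 1. *For every connected regular graph $G$ and every number of particles $r\geq 1$,*

$$\tau_{\rm relax}\le32\,(\rho+1)^2\,\tau_{\rm RW}.$$

*In particular, $\tau_{\rm relax}\le32(\rho+1)^2$ on the complete graph, and*

$$\tau_{\rm relax}\le4d\,(\rho+1)^2L^2$$

*on $\mathbf Z^d/L\mathbf Z^d$, for all $d\ge1$ and $L\ge2$.*

A matching lower bound is recalled in the Appendix. The general bound uses only that $P$ is a symmetric, irreducible stochastic matrix. It therefore also covers, for example, a box in which jumps across the boundary are suppressed.

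On the complete graph, the proof consists of an identity and an inequality. The identity (Lemma 3) is of Bochner type. Boudou, Caputo, Dai Pra and Posta [1] used such an identity to bound the gap below by the smallest increment of the rate function, which for a constant rate is zero. Erbar and Fathi [3] combined nonnegative curvature with a diameter estimate to treat the constant rate, but their bound deteriorates with $n$ at fixed density. We keep the second-order term that is discarded in [1], as is done in the Witten Laplacian and intertwining methods [2, 4]. Our derivation of the identity rests on an observation behind the couplings of [6, 9, 11]: an added particle can be regarded as moving only when it is alone.

The inequality (Lemma 4) is what makes the retained term useful. It is a discrete counterpart of the Hardy inequality with boundary term of Kolesnikov and Milman ([7], Theorem 1), with a step of Pólya's urn in place of their radial vector field. Everything we need is proved below.

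**2. Comparison with the complete graph.** The argument of this section is that of Hermon and Salez [5]. Given a function $f$ on $\mathcal C_m$, define functions on $\mathcal C_{m-1}$ by

$$f_v(\zeta)=f(\zeta+\chi_v),\qquad \bar f=\frac1n\sum_vf_v .$$

(The set $\mathcal C_{-1}$ is empty, and sums over it vanish.) The map $\zeta\mapsto\zeta+\chi_u$ is a bijection from $\mathcal C_{m-1}$ onto $\{\eta\in\mathcal C_m:\eta(u)>0\}$. Making this substitution in (1) and using the symmetry of $P$, we get

$$\langle f,H_Pf\rangle=\sum_{u,w}P(u,w)\langle f_u,f_u-f_w\rangle=\frac12\sum_{u,w}P(u,w)\|f_u-f_w\|^2.\tag{3}$$

Let $H$ be the operator (1) with every $P(u,w)$ replaced by $1/n$. It corresponds to the ZRP on the complete graph with a loop at each vertex. Let $\tau_*$ be the relaxation time of this process with $r$ particles. For $H$, equation (3) becomes

$$\mathcal E(f):=\langle f,Hf\rangle=\sum_u\|f_u-\bar f\|^2.\tag{4}$$

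By the definition of $\tau_{\rm RW}$, any $\phi:V\to\mathbf R$ with average $\bar\phi$ satisfies

$$\sum_u(\phi(u)-\bar\phi)^2\le\tau_{\rm RW}\cdot\frac12\sum_{u,w}P(u,w)(\phi(u)-\phi(w))^2 .$$

Take $\phi(u)=f_u(\zeta)$ and sum over $\zeta\in\mathcal C_{r-1}$. By (3) and (4), the result is $\mathcal E(f)\le\tau_{\rm RW}\langle f,H_Pf\rangle$. Hence (2) gives

$$\tau_{\rm relax}\le\tau_{\rm RW}\,\tau_* .$$

On the complete graph without loops, $\tau_{\rm RW}=(n-1)/n$. On the torus, the eigenvalues of $I-P$ are $\frac2d\sum_{i=1}^d\sin^2(\pi k_i/L)$ for $k\in\{0,\dots,L-1\}^d$. Since $\sin(\pi/L)\ge 2/L$, we have there

$$\tau_{\rm RW}=\frac{d}{2\sin^2(\pi/L)}\le\frac{dL^2}{8}.\tag{5}$$

So all of Theorem 1 follows once we show that $\tau_*\le32(\rho+1)^2$.

**3. The ZRP on the complete graph.** Throughout this section, let

$$s=\frac{r+n-2}{n-1}=1+\frac{r-1}{n-1}.$$

Since $n-1\ge n/2$, we have $1\le s\le2(\rho+1)$. For a vertex $v$ and a function $h$ on $\mathcal C_{r-1}$, let

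$$B_v(h)=\sum_{\eta\in\mathcal C_{r-1}:\ \eta(v)=0}h(\eta)^2$$

be the part of $\|h\|^2$ that comes from configurations in which $v$ is empty.

THEOREM 2. *For all $n\ge2$ and $r\ge1$, we have $\tau_*\le8s^2\le32(\rho+1)^2$.*

PROOF. Let $\gamma=1/\tau_*$, and choose $f\neq0$ on $\mathcal C_r$ with $Hf=\gamma f$. For each vertex $v$, put $g^v=f_v-\bar f$. Applying first Lemma 4 and then Lemma 3 below, we find

$$\sum_v\|g^v\|^2\ \le\ 8s^2\sum_v\bigl[\mathcal E(g^v)+B_v(g^v)\bigr]\ =\ 8s^2\gamma\sum_v\|g^v\|^2 .$$

By (4), $\sum_v\|g^v\|^2=\gamma\|f\|^2>0$. Therefore $8s^2\gamma\ge1$. □

We now prove the two lemmas, beginning with the identity.

LEMMA 3. *Suppose that $Hf=\gamma f$ on $\mathcal C_r$, and let $g^v=f_v-\bar f$. Then*

$$\gamma\sum_v\|g^v\|^2=\sum_v\bigl[\mathcal E(g^v)+B_v(g^v)\bigr].$$

PROOF. Fix $v\in V$ and $\eta\in\mathcal C_{r-1}$, and evaluate $Hf$ at $\eta+\chi_v$ using (1). The vertices $u$ that are occupied in $\eta$ contribute

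$$\sum_{u:\,\eta(u)>0}\frac1n\sum_w\bigl[f_v(\eta)-f_v(\eta-\chi_u+\chi_w)\bigr]=H(f_v)(\eta).$$

If $\eta(v)>0$, there are no other terms. If $\eta(v)=0$, there is also the term $u=v$, which equals $\frac1n\sum_w[f_v(\eta)-f_w(\eta)]=g^v(\eta)$. Thus

$$\gamma f_v(\eta)=H(f_v)(\eta)+\mathbf 1(\eta(v)=0)\,g^v(\eta).$$

Multiply by $g^v(\eta)$, sum over $\eta$, and substitute $f_v=g^v+\bar f$ to obtain

$$\gamma\|g^v\|^2+\gamma\langle g^v,\bar f\rangle=\mathcal E(g^v)+\langle g^v,H\bar f\rangle+B_v(g^v).$$

Now sum over $v$. The terms containing $\bar f$ disappear, because $\sum_vg^v=0$. □

The second lemma says that a function with small energy must carry weight on the configurations in which $v$ is empty. To prove it, we compare two ways of adding a particle: placing it at $v$, and placing it according to Pólya's urn.

LEMMA 4. *For every vertex $v$ and every function $h$ on $\mathcal C_{r-1}$,*

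$$\|h\|^2\le8s^2\bigl[\mathcal E(h)+B_v(h)\bigr].$$

PROOF. If $r=1$, then $B_v(h)=\|h\|^2$ and the claim is clear. So let $r\ge2$. For $\zeta\in\mathcal C_{r-2}$, the numbers

$$p_\zeta(w)=\frac{\zeta(w)+1}{r+n-2},\qquad w\in V,$$

are positive and sum to 1. The substitutions $\eta=\zeta+\chi_v$ and $\eta=\zeta+\chi_w$ give, respectively,

$$\sum_\zeta h_v(\zeta)^2=\|h\|^2-B_v(h)\tag{6}$$

and

$$\sum_\zeta\sum_wp_\zeta(w)\,h_w(\zeta)^2=\sum_{\eta\in\mathcal C_{r-1}}\sum_w\frac{\eta(w)}{r+n-2}\,h(\eta)^2=\Bigl(1-\frac1s\Bigr)\|h\|^2,\tag{7}$$

where the last step uses $\sum_w\eta(w)=r-1$.

Any real numbers $a,b$ satisfy $a^2-b^2\le2a(a-b)\le\frac1{2s}a^2+2s(a-b)^2$. Also, for $w\ne v$,

$$(h_v-h_w)^2\le2(h_v-\bar h)^2+2(h_w-\bar h)^2\le2\sum_u(h_u-\bar h)^2 .$$

Hence for all $\zeta$ and $w$ (trivially so when $w=v$),

$$h_v(\zeta)^2-h_w(\zeta)^2\le\frac1{2s}\,h_v(\zeta)^2+4s\sum_u\bigl(h_u(\zeta)-\bar h(\zeta)\bigr)^2 .$$

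Multiply by $p_\zeta(w)$ and sum over $w$ and $\zeta$. The left side becomes (6) minus (7). The right side does not depend on $w$, so by (4) and (6) its sum is at most $\frac1{2s}\|h\|^2+4s\,\mathcal E(h)$. We conclude that

$$\frac1s\|h\|^2-B_v(h)\le\frac1{2s}\|h\|^2+4s\,\mathcal E(h).$$

This rearranges to $\|h\|^2\le8s^2\mathcal E(h)+2sB_v(h)$, and $2s\le8s^2$. □

This completes the proof of Theorem 2, and with it that of Theorem 1.

## APPENDIX

For completeness, we show that Theorem 1 is sharp up to a universal factor. Linear test functions are used for this purpose in [9], and the bound below appears in Section 3.2 of [5].

PROPOSITION A.1. *In the setting of Theorem 1,*

$$\tau_{\rm relax}\ge\frac{(r+n)(r+n-1)}{n(n+1)}\,\tau_{\rm RW}\ge\frac49(\rho+1)^2\,\tau_{\rm RW}.$$

*On $\mathbf Z^d/L\mathbf Z^d$, this is at least $\frac{2}{9\pi^2}\,d(\rho+1)^2L^2$.*

PROOF. Let $\phi$ be an eigenvector of $I-P$ with eigenvalue $1/\tau_{\rm RW}$, normalized so that $\sum_v\phi(v)^2=1$. Then $\sum_v\phi(v)=0$, so by symmetry the function $f(\eta)=\sum_v\phi(v)\eta(v)$ sums to zero over $\mathcal C_r$. Since $f_u-f_w$ is the constant $\phi(u)-\phi(w)$, equation (3) gives

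$$\langle f,H_Pf\rangle=\frac{|\mathcal C_{r-1}|}{\tau_{\rm RW}}=\frac1{\tau_{\rm RW}}\binom{r+n-2}{n-1}.$$

Next, $\sum_{u\ne w}\phi(u)\phi(w)=-1$. By symmetry again, $\|f\|^2=\sum_{\eta\in\mathcal C_r}[\eta(u)^2-\eta(u)\eta(w)]$ for any two distinct vertices $u,w$. This sum is the coefficient of $z^r$ in

$$\frac{z(1+z)}{(1-z)^{n+2}}-\frac{z^2}{(1-z)^{n+2}}=\frac{z}{(1-z)^{n+2}},$$

namely $\binom{r+n}{n+1}$. The first inequality now follows from (2). The second holds because $\frac{r+n-1}{r+n}$ and $\frac n{n+1}$ are both at least $\frac23$. For the torus, use the equality in (5) and $\sin(\pi/L)\le\pi/L$. □
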